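# A linear-algebra proof of Maican's theorem on Hilbert functions of finite multiprojective schemes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maican proved that the Hilbert function of a zero-dimensional subscheme of $\mathbb P^{n_1}\times\dots\times\mathbb P^{n_q}$ is determined by its values on the box given by the regularity indices of the projections, and that this box is optimal. His proof in the general case uses sheaf cohomology. We prove the full theorem, for arbitrary zero-dimensional subschemes over an arbitrary field, by multiplying by one linear form and counting dimensions.

## 1. The theorem

Let $K$ be any field. Let
$$S=K[x_{ij} : 1\le i\le q,\ 0\le j\le n_i]$$
be graded by $\deg x_{ij}=e_i$, the $i$-th basis vector of $\mathbb Z^q$. We order $\mathbb Z^q$ componentwise and write $[b,a]=\{c: b\le c\le a\}$.

Let $X\subset \mathbb P^{n_1}\times\dots\times\mathbb P^{n_q}$ be a nonempty zero-dimensional subscheme, not necessarily reduced. The degree $a$ part of its ideal $I(X)$ is the kernel of the restriction map
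$$\rho_a\colon S_a\longrightarrow \Gamma(X,\mathcal O_X(a)).$$
Put $A=S/I(X)$. The *Hilbert function* of $X$ is
$$H(a)=\dim_K A_a=\operatorname{rank}\rho_a \qquad (a\in\mathbb Z^q).$$
Thus $H(0)=1$, and $H(a)=0$ if $a$ has a negative coordinate.

Let $Z_i\subset\mathbb P^{n_i}$ be the projection of $X$, and let $s_i$ be its length. The ideal of $Z_i$ is $I(X)\cap K[x_{i0},\dots,x_{in_i}]$, so its Hilbert function is $t\mapsto H(te_i)$. Its *regularity index* $r_i$ is the least integer $r_i\ge0$ such that this function is constant for $t\ge r_i$. (The existence of $r_i$ is classical. The function is bounded by $s_i$, and it is nondecreasing by Lemma 2 below.) Put $r=(r_1,\dots,r_q)$.

For a function $F$ on $\mathbb Z^q$ put $\Delta_iF(a)=F(a)-F(a-e_i)$. These operators commute, and we put $\Delta=\Delta_1\cdots\Delta_q$. A box $[0,c]$, or a finite union of such boxes, is called *relevant* if $\Delta H$ vanishes outside it.

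**Theorem 1** (Maican [M, Theorem 4.4 and Corollary 4.6]).

1. *If $a_i\ge r_i$, then $H(a+e_i)=H(a)$. Hence, for all $a\in\mathbb Z^q$,*
$$H(a)=H\big(\min(a_1,r_1),\dots,\min(a_q,r_q)\big).$$
2. *The box $[0,r]$ is relevant, and it is contained in every relevant box.*
3. *We have $r_i\le s_i-1$. In particular, $\prod_i[0,s_i-1]$ is relevant.*

## 2. Earlier proofs, and what is new

Over an algebraically closed field, Giuffrida, Maggioni and Ragusa proved the theorem for $\mathbb P^1\times\mathbb P^1$ [GMR, Remark 2.8 and Theorem 2.11]. Guardo and Van Tuyl gave another proof for fat points in $\mathbb P^1\times\mathbb P^1$ [GV, Corollary 3.4]. For reduced $X$ in any multiprojective space, Van Tuyl proved that $\prod_i[0,s_i-1]$ is relevant [V1, §4]. He did this by splitting $X$ into fibres and constructing separating forms.

The only proof in full generality that I know of is Maican's [M, §§2–4]. It has four steps.

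- Write $H(a)=\operatorname{length}X-h^1(\mathcal I_X(a))$ for $a\ge 0$.
- Use Serre vanishing and the cohomology of projective space to show that $\mathcal I_{Z_i}(t)$ has no higher cohomology for $t\ge r_i$.
- Transfer this vanishing to $W_i=\mathrm{pr}_i^{-1}(Z_i)$ by the Künneth formula.
- Use a long exact sequence to identify $H^1(\mathcal I_X(a))$ with a cohomology group on $W_i$ that does not depend on $a_i$.

Maican gives two further proofs, both restricted to $(\mathbb P^1)^q$. One uses regular sequences and assumes $\operatorname{depth}A\ge q-1$ [M, Proposition 7.5]. The other uses initial ideals and inclusion–exclusion [M, Proposition 9.2].

The contribution of this note is the proof in §3, which needs none of these tools. Its starting point is classical. Multiplication by a linear nonzerodivisor shows that an equality $H(b)=H(b+e_i)$ persists when $b$ is replaced by $b+e_i$. For points in $\mathbb P^n$ this is in [GM, Proposition 1.1]. For points in a multiprojective space it is [V1, Proposition 3.5], and for fat points see [GV, Proposition 1.3] and [SV, Proposition 1.9].

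That statement concerns one line of the lattice at a time. The observation added here is that **the equality persists when $b$ is increased in any direction**. A single equality on the $i$-th axis therefore spreads to a whole half-space, and this gives the theorem.

## 3. The proof

For $c,d\ge0$, every monomial of degree $c+d$ is a product of monomials of degrees $c$ and $d$. Hence $A_{c+d}=A_cA_d$, where the right side denotes the span of the products.

**Lemma 2.** *Let $0\le b\le a$ and $1\le i\le q$. Then $H(a)\le H(a+e_i)$. If $H(b)=H(b+e_i)$, then $H(a)=H(a+e_i)$.*

*Proof.* Extending the ground field to $L$ replaces each $\rho_c$ by $\rho_c\otimes_KL$, which has the same rank. So we may assume that $K$ is infinite. For each of the finitely many points of $X$, the forms of degree $e_i$ vanishing there make up a proper subspace of $S_{e_i}$. Choose $u\in S_{e_i}$ outside all these subspaces.

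In a local trivialization, $u$ is a unit in each local ring of $X$. So if $uf$ vanishes on the scheme $X$, then so does $f$. Multiplication by $u$ is therefore injective on $A$, which gives the inequality.

If $H(b)=H(b+e_i)$, then comparing dimensions gives $A_{b+e_i}=uA_b$. Consequently
$$A_{a+e_i}=A_{b+e_i}\,A_{a-b}=u\,A_b\,A_{a-b}=u\,A_a. \tag{$*$}$$
Thus $H(a+e_i)=H(a)$. ∎

*Proof of Theorem 1.*

(1) Let $a_i\ge r_i$. If $a\ge0$, apply the lemma with $b=r_ie_i$. Otherwise $a_j<0$ for some $j\ne i$, and both sides are zero.

(2) By (1), $\Delta_iH$ vanishes on the half-space $a_i>r_i$. The operators $\Delta_j$ with $j\neq i$ do not change the $i$-th coordinate, so $\Delta H$ vanishes there too. It also vanishes wherever a coordinate is negative. Hence $[0,r]$ is relevant. On the other hand,
$$\Delta H(r_ie_i)=H(r_ie_i)-H((r_i-1)e_i)\neq0$$
by the minimality of $r_i$. (If $r_i=0$, the difference is $1$.) So every relevant box contains all the points $r_ie_i$, and hence contains $[0,r]$.

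(3) By the lemma and the minimality of $r_i$,
$$1=H(0)<H(e_i)<\dots<H(r_ie_i)\le s_i .$$
Hence $r_i\le s_i-1$. ∎

## 4. Two by-products

The proof of Theorem 1 is complete. This section records two further consequences of the same argument.

### 4.1. A sharp bound in terms of the length

Theorem 1 uses Lemma 2 only for $b$ on a coordinate axis. Using all $b$ gives a second restriction on the support of $\Delta H$, which I have not seen stated elsewhere. Write $|c|=c_1+\dots+c_q$.

**Proposition 3.** *Let $X$ have length $s\ge2$. Then $\Delta H$ vanishes outside*
$$Q_s=\Big\{a\ge0 : \sum_j\max(a_j-1,0)\le s-2\Big\}.$$
*Moreover, $Q_s$ is the smallest finite union of boxes $[0,c]$ that is relevant for all subschemes of length $s$.*

*Proof.* Suppose that $a\ne0$ and $\Delta H(a)\neq0$, so that $a\ge 0$. Put $D=\{i: a_i>0\}$ and $b_j=\max(a_j-1,0)$. Then $\Delta H(a)$ is the alternating sum of $H$ over the vertices of the cube $[b,a]$.

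Fix $i\in D$ and pair these vertices along the direction $e_i$. Since the sum is nonzero, $H(c)\ne H(c+e_i)$ for some $c\ge b$. By Lemma 2,
$$H(d)<H(d+e_i)\qquad\text{for all } d\in[0,b].$$
Now walk from $0$ to $b$ in $|b|$ unit steps, and take one more step in a direction from $D$. Every step starts in $[0,b]$ and has its direction in $D$, so every step increases $H$. Since $H(0)=1$ and $H\le s$, we get $|b|+2\le s$. This says that $a\in Q_s$.

For minimality, embed $\mathbb P^1$ in the product by a linear embedding into each factor, and let $X$ be a subscheme of length $s$ of this curve. For $c\ge0$, the space $S_c$ restricts onto the space of binary forms of degree $|c|$. Hence $H(c)=\min(|c|+1,s)$.

The set $Q_s$ is the union of the boxes $[0,a]$, where $a$ runs over its finitely many maximal elements. For such an $a$ we have $a\neq 0$ and $|b|=s-2$. So $H$ equals $s-1$ at $b$ and $s$ at every other vertex of $[b,a]$. Hence $\Delta H(a)=\pm1$, and every relevant union of boxes contains $[0,a]$. ∎

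Thus $[0,r]\cap Q_s$ is relevant for every $X$ of length $s\ge 2$. Relevant unions of boxes are constructed in [M, Corollary 6.7 and Proposition 9.5] for subschemes of $(\mathbb P^1)^q$ that are arithmetically Cohen–Macaulay or have a monomial ideal.

### 4.2. Arithmetically Cohen–Macaulay schemes

The identity $(*)$ also shortens the proof of the second main result of [M]. The ring $A$ has Krull dimension $q$, and $X$ is called *ACM* if $A$ is Cohen–Macaulay. Put $T=K[x_{ij}: j\ge1]\cong S/(x_{10},\dots,x_{q0})$.

We use one standard fact: a homogeneous system of parameters of a graded Cohen–Macaulay $K$-algebra is a regular sequence. This is [BH, Theorem 2.1.2], applied at the homogeneous maximal ideal.

**Theorem 4** ([M, Theorem 6.6]; for reduced schemes, [V2, Theorem 3.11]). *Let $K$ be infinite. The functions $\Delta H$ of zero-dimensional ACM subschemes are exactly the Hilbert functions of the nonzero artinian $\mathbb Z^q$-graded quotients of $T$.*

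*Proof.* Let $X$ be ACM. For each $i$ choose $u_i\in S_{e_i}$ as in the proof of Lemma 2, and change coordinates so that $u_i=x_{i0}$. Then $B=A/(u_1,\dots,u_q)$ is a quotient of $T$. By $(*)$ with $b=r_ie_i$, it vanishes in all degrees outside $[0,r]$, so it is artinian. Thus $u_1,\dots,u_q$ is a system of parameters of $A$, and hence a regular sequence. Dividing by a nonzerodivisor of degree $e_i$ applies $\Delta_i$ to the Hilbert function. So $B$ has Hilbert function $\Delta H$.

Conversely, let $B=T/J$ be a nonzero artinian $\mathbb Z^q$-graded quotient. Take $X=\operatorname{Spec}B$ inside the affine chart $\operatorname{Spec}T$ on which all $x_{i0}$ are nonzero. Setting all $x_{i0}=1$ identifies $S_a$ with $\bigoplus_{0\le c\le a}T_c$. Since $J$ is graded, it identifies $I(X)_a$ with $\bigoplus_{0\le c\le a}J_c$. Hence $I(X)=JS$ and $A=B[x_{10},\dots,x_{q0}]$. This polynomial ring over $B$ is Cohen–Macaulay, and $\Delta H$ is the Hilbert function of $B$. ∎
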